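\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs,float}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
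\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}

\title{On Tannaka duality for stacks of categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tannaka duality recovers an algebraic stack with enough vector bundles from the tensor category that these bundles form. We determine what becomes of this theorem for stacks of categories, whose vector bundles need not have duals. For such a stack of finite type with enough vector bundles of both variances, we prove that the fibre functors are precisely the local retracts of the points. The proof also shows that the idempotent completion of the stack is algebraic, and it classifies the fibre functors of every affine monoid scheme over a field.
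\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A theorem of Saavedra Rivano \cite{Saa} identifies the fibre functors on the representations of an affine group scheme with its torsors. It has since grown into Tannaka duality for algebraic stacks, which recovers a stack from its tensor category of sheaves. In these results, the points of the geometric object form groupoids. Moduli problems often carry non-invertible morphisms as well, and stacks of categories, or \emph{c-stacks}, are a basic tool in Drinfeld's work on prismatization \cite{Dri}. The vector bundles on a c-stack still form a tensor category, but it is no longer rigid. To our knowledge, it has remained open what the fibre functors of this category are and how much of the c-stack they remember, even for the classifying stack of a general affine algebraic monoid. We answer both questions for c-stacks of finite type with enough vector bundles, and for all affine monoid schemes over a field.

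The rest of the introduction describes the results informally. Complete definitions are given in the body of the paper.

\subsection{Category schemes and their vector bundles}
An affine category scheme $\M$ is made up of:
\begin{itemize}
\item an affine scheme $X_0=\Spec A$ of objects,
\item an affine scheme $X_1=\Spec H$ of arrows,
\item source, target, identity and composition maps.
\end{itemize}
It presents a c-stack $[\M]$ in the way that a groupoid scheme presents a stack. A \emph{vector bundle} on $\M$ is a vector bundle $V$ on $X_0$ on which each arrow $x\to y$ acts by a linear map $V_x\to V_y$. These form a tensor category $\Vect(\M)$. A \emph{fibre functor} over a ring $R$ is an exact tensor functor from $\Vect(\M)$ to finitely generated projective $R$-modules. Fibre functors and their monoidal transformations form a c-stack $\Fib(\M)$.

The dual of a vector bundle on $\M$ is a vector bundle on $\M^\op$. We therefore ask that both $\M$ and $\M^\op$ have enough vector bundles, and we then call $\M$ \emph{Adams} (Definition~\ref{def:adams}). Suppose that the source and target maps are flat and that $A$ is noetherian. Then $\M$ is Adams if $\M$ and $\M^\op$ have the usual resolution property, and it is always Adams if $A$ is a field or a Dedekind domain.

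\subsection{Known forms of Tannaka duality}
The following table lists the results closest to ours.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|p{4.3cm}|p{4.7cm}|p{4.3cm}|}
\hline
\textbf{Geometric object} & \textbf{Its fibre functors} & \textbf{Reference}\\
\hline
An affine group scheme over a field & Torsors & Saavedra Rivano \cite{Saa}; see \cite[Theorem 3.2]{DM}\\
\hline
A transitive affine groupoid over a field & Points of the associated gerbe & Deligne \cite[Th\'eor\`eme 1.12]{Del}\\
\hline
A stack with affine diagonal and enough vector bundles & Points of the stack & Savin \cite{Sav}, Sch\"appi \cite{Sch}\\
\hline
The monoid of $n\times n$ matrices in characteristic $0$ & Objects killed by $\Lambda^{n+1}$ & Baez--Trimble \cite{BT}\\
\hline
\end{tabular}
\caption{Earlier classifications of fibre functors.}
\end{table}

\noindent For stacks of groupoids, Lurie \cite{Lur} and Hall--Rydh \cite{HR} prove versions for quasi-coherent sheaves that do not require vector bundles. Without duals, it is classical that a monoid or a bialgebroid can be reconstructed once a faithful fibre functor is \emph{given}; see \cite{Saa}, \cite[Theorem 5.4.1]{EGNO} and \cite{Hai}. This reconstruction does not describe the other fibre functors.

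\subsection{The duality theorem}
The comparison map $[\M]\to\Fib(\M)$ cannot be an equivalence in general, since each idempotent arrow $e\colon x\to x$ defines a fibre functor $V\mapsto eV_x$. For instance, the representations of the multiplicative monoid $\mathbb A^1$ are the $\mathbb N$-graded vector spaces, and $e=0$ extracts the part of degree zero. Our main result is that idempotents account for the whole difference. Write $[\M]^\natural$ for the c-stack obtained by splitting the idempotents of $\M$ and then stackifying.

\begin{thmintro}\label{intro:duality}
Let $\M$ be an Adams category scheme. Suppose that $\M$ is of finite type, or that $A$ is a field. Then there is a canonical equivalence of c-stacks
\[
[\M]^\natural\simeq\Fib(\M).
\]
Consequently, for every c-stack $\Y$, pullback identifies the category of morphisms $\Y\to[\M]^\natural$ with the category of exact tensor functors $\Vect(\M)\to\Vect(\Y)$.
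\end{thmintro}

This parallels the fact that a small category is determined by its presheaves only up to idempotent completion.

For a groupoid, it suffices to find locally a morphism from a given fibre functor $\omega$ to a point, because rigidity makes this morphism invertible. For a category, we need morphisms $\omega\to x\to\omega$ through one and the same point, with invertible composite. This is an intersection problem over $X_0$, and it is not transverse in general. We solve it in two steps. In Section~\ref{sec:field}, a Koszul complex is used to show that the scheme of retractions has non-empty fibres. In Section~\ref{sec:flat}, we show that this scheme is flat by comparing its fibre powers with schemes of chains of arrows.

The first step applies to every Adams category scheme. We do not know whether the finiteness assumption can be removed from the second, and we do not treat c-stacks without enough vector bundles.

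\subsection{Algebraicity of the idempotent completion}
The flatness just mentioned has a consequence whose statement does not involve tensor functors.

\begin{thmintro}\label{intro:algebraic}
Let $\M$ be an Adams category scheme of finite type. Then the stack of groupoids underlying $[\M]^\natural$ is an algebraic stack of finite type with affine diagonal. The scheme of idempotent arrows of $\M$ is a faithfully flat and finitely presented cover of it.
\end{thmintro}

\subsection{Affine monoids}
For monoids, the classification can be made explicit. No assumption on the characteristic is needed, and the monoid may be reducible or non-reduced.

\begin{thmintro}\label{intro:monoid}
Let $M$ be an affine monoid scheme of finite type over an algebraically closed field $k$. For an idempotent $e\in M(k)$, put $\omega_e(V)=eV$, and let $G_e$ be the group scheme of units of $eMe$.
\begin{enumerate}
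\item Every $k$-linear fibre functor on $\Rep(M)$ over $k$ is isomorphic to some $\omega_e$. The morphisms $\omega_e\to\omega_f$ are the elements of $fM(k)e$.
\item The $\omega_e$ fall into finitely many isomorphism classes. The stack of fibre functors and their isomorphisms is the disjoint union of the stacks $BG_e$, one for each class.
\item For an affine monoid scheme $M'$ over $k$, every exact $k$-linear tensor functor $\Rep(M)\to\Rep(M')$ is isomorphic to $V\mapsto\varphi(1)V$ for a homomorphism of semigroup schemes $\varphi\colon M'\to M$.
\end{enumerate}
\end{thmintro}

On $k$-points, the finiteness in (2) is Putcha's theorem on regular $\mathcal J$-classes \cite{Put}. For irreducible algebraic monoids, the scheme of idempotents was described by Brion \cite{Bri}.

\subsection*{Conventions}
\begin{itemize}
\item Rings are commutative. We write $\Proj(R)$ for the category of finitely generated projective $R$-modules.
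\item A \emph{tensor functor} is an additive strong symmetric monoidal functor. A \emph{morphism} of tensor functors is a monoidal natural transformation, which need not be invertible.
\item A \emph{c-stack} is a pseudofunctor from rings to categories that satisfies fpqc descent. We write $\Y^\simeq$ for the underlying stack of groupoids of $\Y$.
\item \emph{Of finite type} means of finite type over a regular noetherian ring $k$ of finite Krull dimension, such as a field or $\mathbb Z$.
\item We do not impose linearity over a base ring. If $\M$ is defined over $k$, then $k$ acts on the unit object of $\Vect(\M)$. A tensor functor over $R$ thus makes $R$ into a $k$-algebra, for which it is $k$-linear. Two tensor functors related by a morphism induce the same $k$-algebra structure.
\end{itemize}

\section{Category schemes and fibre functors}\label{sec:prelims}

We begin by fixing notation and recording the part of the theory that does not differ from the case of groupoids.

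\subsection{Representations}

\begin{definition}
A \emph{category scheme} $\M$ is a category object in affine schemes. We write $X_0=\Spec A$ and $X_1=\Spec H$ for its objects and arrows. The source, target and identity correspond to ring maps $s,t\colon A\to H$ and $\varepsilon\colon H\to A$. We call $\M$ \emph{flat} if $s$ and $t$ are flat. It is \emph{of finite type} if it is a category object in affine $k$-schemes of finite type.
\end{definition}

\begin{definition}
For an $A$-module $N$ and $x\in X_0(R)$, put $N_x=R\otimes_{x,A}N$. A \emph{representation} of $\M$ is an $A$-module $N$ with an $R$-linear map $N_x\to N_y$ for each arrow $x\to y$ of each category $\M(R)$, compatible with base change, identities and composition. It is a \emph{vector bundle} if $N\in\Proj(A)$. We write $\V=\Vect(\M)$ for the category of vector bundles. A sequence in $\V$ is \emph{exact} if the underlying sequence of modules is exact.
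\end{definition}

Colimits and tensor products of representations are computed on underlying modules. So are kernels, if $\M$ is flat. Taking dual modules gives an equivalence $\V^\op\simeq\Vect(\M^\op)$.

\begin{construction}
The forgetful functor from representations to $A$-modules has a right adjoint
\[
TN=H\otimes_{t,A}N,
\]
on which $A$ acts through $s$. We call $TA=H$ the \emph{regular representation}. If $N$ is a representation, the unit $\rho\colon N\to TN$ is the action of the universal arrow, and $\varepsilon\otimes\id$ is an $A$-linear retraction of it. Since the forgetful functor is a tensor functor, $T$ is lax symmetric monoidal and $\rho$ is monoidal.

For $V\in\V$, the group $\Hom(V,N)$ is the equalizer of two maps $\Hom_A(V,N)\to\Hom_A(V,TN)$. Hence $\Hom(V,-)$ commutes with filtered colimits.
\end{construction}

\begin{definition}
Let $\F(R)$ be the category of tensor functors $\V\to\Proj(R)$. A \emph{fibre functor} is one that preserves short exact sequences, and we write $\Fib(\M)(R)\subset\F(R)$ for the full subcategory of these. The base change of $\omega\in\F(R)$ to an $R$-algebra $S$ is denoted by $\omega_S$. We write $\eta\in\Fib(\M)(A)$ for the forgetful functor, and $\eta_x$ for its base change along a point $x$ of $X_0$.
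\end{definition}

By descent for projective modules, $\Fib(\M)$ is a c-stack. The image of an idempotent endomorphism of a fibre functor is again a fibre functor.

\subsection{The Adams condition}
The following terminology is borrowed from the theory of Hopf algebroids \cite{Hov}.

\begin{definition}\label{def:adams}
A category scheme $\M$ is \emph{Adams} if the regular representations of $\M$ and of $\M^\op$ are both filtered colimits of vector bundles.
\end{definition}

\begin{lemma}\label{lem:adams}
An Adams category scheme is flat. Moreover, the functors $\eta^\vee=\Hom_A(\eta(-),A)$ and $\eta$ are filtered colimits
\[
\eta^\vee\cong\colim_i\Hom(-,V_i),\qquad \eta\cong\colim_j\Hom(W_j,-),
\]
with $V_i,W_j\in\V$ and $H=\colim_i V_i$.
\end{lemma}

\begin{proof}
Write $H=\colim_iV_i$. Then $s$ is flat, and
\[
\eta(V)^\vee=\Hom(V,H)=\colim_i\Hom(V,V_i).
\]
The remaining claims follow by applying this to $\M^\op$ and dualizing.
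\end{proof}

The next proposition adapts arguments of Serre \cite{Ser} and Sch\"appi \cite{Sch}.

\begin{proposition}\label{prop:resolution}
Let $\M$ be flat and let $A$ be noetherian. Then $\M$ is Adams in each of the following cases:
\begin{enumerate}
\item $A$ is a field or a Dedekind domain;
\item every representation of $\M$ or $\M^\op$ that is finitely generated over $A$ is a quotient of a vector bundle.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N$ be a representation and $v\in N$. Choose a finitely generated submodule $N'$ with $\rho(v)\in TN'$. The kernel of $N\to T(N/N')$ is a subrepresentation containing $v$, and applying $\varepsilon$ shows that it lies in $N'$. So $N$ is the union of its finitely generated subrepresentations. In case (1), those of $H$ are torsion-free and hence projective.

In case (2), it follows that $\V$ generates the category of representations. We claim that the category of pairs $(V,\phi)$ with $V\in\V$ and $\phi\in\Hom(V,H)=\eta(V)^\vee$ is filtered. It has finite coproducts. Suppose that $f\colon V'\to V$ satisfies $\phi f=0$. Then $\phi$ lies in $\ker(f^\vee)$, which is a quotient of $W^\vee$ for some $W\in\V$. Lifting $\phi$ to $\psi\in W^\vee$, we obtain a map $g\colon(V,\phi)\to(W,\psi)$ with $gf=0$. This proves the claim. The map $\colim_{(V,\phi)}V\to H$ now induces a bijection on maps out of each vector bundle, so it is an isomorphism.

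In both cases, the same argument applies to $\M^\op$.
\end{proof}

\begin{example}
Every affine monoid scheme over a field is an Adams category scheme. So is every flat affine groupoid of finite type whose quotient stack has the resolution property. Over a field, opposites and finite products of Adams category schemes are Adams.
\end{example}

\subsection{Schemes of morphisms}

\begin{construction}\label{cons:L}
For additive functors $F$ on $\V$ and $N$ on $\V^\op$ with values in abelian groups, put
\[
F\otimes_\V N=\int^{V\in\V}F(V)\otimes_{\mathbb Z}N(V).
\]
This commutes with colimits in each variable, and pairing with a representable functor is evaluation. For $\omega\in\F(R)$ and $\omega'\in\F(R')$, put
\[
L(\omega,\omega')=\omega\otimes_\V\omega'^\vee.
\]
This group is spanned by classes $[v\otimes\phi]$ with $v\in\omega(V)$ and $\phi\in\omega'(V)^\vee$. The tensor product of $\V$ makes it a commutative $R\otimes R'$-algebra.

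For an $R\otimes R'$-algebra $S$, linear maps $L(\omega,\omega')\to S$ correspond to natural transformations $\omega_S\to\omega'_S$, and the algebra maps correspond to the monoidal ones; compare \cite[Section 6]{Del}. If $(b_i,b_i^*)$ is a dual basis of $\omega'(V)$, the universal morphism is $v\mapsto\sum_i[v\otimes b_i^*]\otimes b_i$. Composition of morphisms is therefore represented by the ring map
\begin{equation}\label{eq:composition}
c\colon L(\omega,\omega'')\to L(\omega,\omega')\otimes_{R'}L(\omega',\omega''),\qquad
[v\otimes\phi]\mapsto\sum_i[v\otimes b_i^*]\otimes[b_i\otimes\phi].
\end{equation}
\end{construction}

\begin{proposition}\label{prop:L}
Let $\M$ be Adams.
\begin{enumerate}
\item For every $\omega\in\F(R)$, the algebras $L(\omega,\eta)$ and $L(\eta,\omega)$ are flat over $R$.
\item There is a canonical isomorphism $L(\eta,\eta)\cong H$. Thus $x\mapsto\eta_x$ is a fully faithful functor $\M(R)\to\Fib(\M)(R)$ for every ring $R$.
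\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:adams}, we have
\begin{equation}\label{eq:flat}
L(\omega,\eta)\cong\colim_i\omega(V_i),\qquad L(\eta,\omega)\cong\colim_j\omega(W_j)^\vee,
\end{equation}
which gives (1). The action of the universal arrow is classified by the ring map $L(\eta,\eta)\to H$ that sends $[v\otimes\phi]$ to $(\id\otimes\phi)\rho(v)$. Under \eqref{eq:flat}, this is the isomorphism $\colim_iV_i\to H$.
\end{proof}

\begin{remark}
In the terminology of \cite{Lou}, part (2) says that $\M$ is the directed \v{C}ech nerve of the map $\eta\colon X_0\to\Fib(\M)$.
\end{remark}

\begin{construction}\label{cons:invert}
Let $g$ be a morphism in $\F(B)$. For each $V$, the locus where $g_V$ is invertible is an affine open subscheme of $\Spec B$. Indeed, it is the non-vanishing locus of the determinant inside the open and closed set where the ranks agree. Taking the filtered colimit over finite sets of vector bundles, we obtain a flat $B$-algebra $B[g^{-1}]$ that is universal for making $g$ invertible.
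\end{construction}

\section{Fibre functors over a field}\label{sec:field}

From now on $\M$ is Adams. This section establishes the following result, which needs no finiteness assumption.

\begin{theorem}\label{thm:field}
Let $\omega$ be a fibre functor over a field $K$. Then there are a field extension $K'$ of $K$ and a point $x\in X_0(K')$ such that $\omega_{K'}$ is a retract of $\eta_x$.
\end{theorem}

We fix $\omega$, and first extend it to a larger class of representations.

\begin{construction}
Let $\I$ be the category of representations that are filtered colimits of vector bundles. Since $\Hom(V,-)$ commutes with filtered colimits for $V\in\V$, this is the ind-completion of $\V$. It is closed under filtered colimits, direct sums, retracts and tensor products. The formula
\[
\omega(N)=\omega\otimes_\V\Hom(-,N)
\]
extends $\omega$ to a tensor functor on $\I$ that preserves filtered colimits.

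For $V\in\V$, the representation $TV$ is a retract of a finite sum of copies of $H$. Hence $T$ preserves $\I$. From $\Hom(-,TV)=\eta^\vee\otimes_A\eta(V)$ we obtain
\begin{equation}\label{eq:T}
\omega(TV)\cong L(\omega,\eta)\otimes_A\eta(V).
\end{equation}
Under this isomorphism, $\omega(\rho)$ is the universal morphism of Construction~\ref{cons:L}.
\end{construction}

\begin{lemma}\label{lem:exact}
For $N\in\I$, the quotient $TN/N$ lies in $\I$, and the sequence
\[
0\to\omega(N)\to\omega(TN)\to\omega(TN/N)\to0
\]
is exact.
\end{lemma}

\begin{proof}
All terms commute with filtered colimits, so we may assume that $N\in\V$. Write $TN$ as a filtered colimit of vector bundles $N_i$. After passing to a cofinal diagram, $\rho$ factors compatibly through every $N_i$. As $\rho$ has an $A$-linear retraction, so does each map $N\to N_i$. Thus $N_i/N$ is a vector bundle. The sequence in question is the filtered colimit of the images under $\omega$ of the exact sequences $0\to N\to N_i\to N_i/N\to0$.
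\end{proof}

We need the injectivity in Lemma~\ref{lem:exact} to persist for cokernels of maps of vector bundles. Such cokernels need not have finite resolutions by vector bundles. We get around this with a Koszul complex, whose length is bounded independently of the polynomial degree. The argument is a variant of the nilpotence arguments used in descent theory; compare \cite{Mat}.

\begin{proposition}\label{prop:koszul}
For every map $f\colon V_1\to V_0$ in $\V$, the map
\[
\coker\omega(f)\to\coker\omega(Tf)
\]
induced by $\rho$ is injective.
\end{proposition}

\begin{proof}
Let $C$ be the Koszul complex of $f$. Its term of homological degree $j$ is
\[
C_j=\Lambda^jV_1\otimes\Sym(V_0),
\]
and its differential is the derivation extending $f$. It is a commutative differential graded algebra with terms in $\I$. It is concentrated in degrees $0,\dots,r$, where $r$ bounds the rank of $V_1$.

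If the cokernel of a map in $\V$ is a vector bundle, then so are its image and kernel. The exact functor $\omega$ therefore preserves such a cokernel. In particular, it commutes with symmetric powers, and so
\[
H_0(\omega C)\cong\Sym_K(\coker\omega(f)).
\]
This is a polynomial ring over $K$. Let $u\in\coker\omega(f)$ have image zero in $\coker\omega(Tf)$. It suffices to prove that $H_0(\omega C)[u^{-1}]=0$.

Let $N$ be a differential graded $C$-module with terms in $\I$, concentrated in degrees $0,\dots,r$. Apply $T$ in each degree. Then $\rho\colon C\to TC$ is a map of differential graded algebras, $TN$ is a $TC$-module, and $\rho\colon N\to TN$ is $C$-linear. By Lemma~\ref{lem:exact}, $N'=TN/N$ is a $C$-module of the same kind as $N$, and
\[
0\to\omega N\to\omega TN\to\omega N'\to0
\]
is an exact sequence of $\omega C$-modules. By assumption, $u$ maps to zero in $H_0(\omega TC)$, so it acts by zero on the homology of $\omega TN$. The long exact sequence gives
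\[
H_{j+1}(\omega N')[u^{-1}]\cong H_j(\omega N)[u^{-1}]
\]
for all $j$. Put $N^0=C$ and $N^{i+1}=(N^i)'$. We conclude that
\[
H_0(\omega C)[u^{-1}]\cong H_{r+1}(\omega N^{r+1})[u^{-1}]=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
For every additive presheaf $P$ on $\V$, the universal morphism induces a natural map
\[
\omega\otimes_\V P\to L(\omega,\eta)\otimes_A(\eta\otimes_\V P).
\]
If $P$ is the cokernel of a map between representable presheaves, this map is injective by \eqref{eq:T} and Proposition~\ref{prop:koszul}. Every $P$ is a filtered colimit of such cokernels, so the map is always injective. For $P=\omega^\vee$, this says that the ring map
\[
c\colon L(\omega,\omega)\to B:=L(\omega,\eta)\otimes_AL(\eta,\omega)
\]
of \eqref{eq:composition} is injective.

Choose a basis $(v_i)$ of each $\omega(V)$, and put $d_V=\det([v_j\otimes v_i^*])\in L(\omega,\omega)$. The identity of $\omega$ defines a ring map $L(\omega,\omega)\to K$ sending every $d_V$ to $1$. So no product of the elements $d_V$ vanishes, and the same holds for their images under $c$. Hence some prime of $B$ contains none of the $c(d_V)$. Let $K'$ be its residue field.

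The map $B\to K'$ classifies two embeddings $\sigma,\tau\colon K\to K'$, a point $x\in X_0(K')$, and morphisms
\[
\sigma^*\omega\xrightarrow{\ q\ }\eta_x\xrightarrow{\ p\ }\tau^*\omega.
\]
By the choice of the prime, $pq$ is invertible. Then $(pq)^{-1}p$ is a retraction of $q$.
\end{proof}

\section{The scheme of retractions}\label{sec:flat}

We now pass from fields to arbitrary rings.

\begin{definition}
Let $\omega\in\F(R)$. For an $R$-algebra $S$, let $\Ret(\omega)(S)$ be the set of triples $(x,q,p)$ with $x\in X_0(S)$ and morphisms $q\colon\omega_S\to\eta_x$ and $p\colon\eta_x\to\omega_S$ such that $pq=\id$.
\end{definition}

This functor is a closed subscheme of $\Spec\bigl(L(\omega,\eta)\otimes_RL(\eta,\omega)\bigr)$, and its formation commutes with base change. Our aim is the following theorem.

\begin{theorem}\label{thm:flat}
Let $\M$ be of finite type, and let $\omega$ be a fibre functor over a ring $R$. Then $\Ret(\omega)\to\Spec R$ is faithfully flat and finitely presented.
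\end{theorem}

When $A$ is a field, a flat cover can be written down directly and without any finiteness assumption.

\begin{lemma}\label{lem:easy}
Suppose that $A$ is a field, and let $\omega$ be a fibre functor over $R$. Then $\Ret(\omega)$ has a point over a faithfully flat $R$-algebra.
\end{lemma}

\begin{proof}
Regard $B=L(\omega,\eta)\otimes_AL(\eta,\omega)$ as an $R$-algebra through its first factor. It is flat by Proposition~\ref{prop:L}. Let $q$ and $p$ be the two universal morphisms over $B$, and put $S=B[(pq)^{-1}]$. Then $S$ is flat over $R$, and $(pq)^{-1}p$ is a retraction of $q$ over $S$. Theorem~\ref{thm:field}, applied to the residue fields of $R$, shows that $\Spec S\to\Spec R$ is surjective.
\end{proof}

In general $L(\eta,\omega)$ is not flat over $A$; see Example~\ref{ex:drinfeld}. We will keep track of the resulting Tor groups by working with connective $\mathbb E_\infty$-rings.

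\subsection{Chains of morphisms}
For a connective $\mathbb E_\infty$-ring $S$, let $\F(S)$ be the $\infty$-category of additive symmetric monoidal functors from $\V$ to finitely generated projective $S$-modules. For discrete $S$, this is the ordinary category defined earlier. We write $\Spec S$ for the functor that $S$ corepresents on connective $\mathbb E_\infty$-rings, and $\otimes^\LL$ for derived tensor products.

\begin{lemma}\label{lem:derived}
Let $R,R'$ be rings, $\omega\in\F(R)$ and $\omega'\in\F(R')$. The functor that sends $S$ to the space of triples
\[
(R\to S,\ R'\to S,\ \omega_S\to\omega'_S)
\]
is corepresented by a connective $\mathbb E_\infty$-ring $\LL(\omega,\omega')$. Moreover,
\[
\LL(\omega,\eta)\simeq L(\omega,\eta),\qquad\LL(\eta,\omega)\simeq L(\eta,\omega).
\]
\end{lemma}

\begin{proof}
Let $\mathscr Q$ be the $\infty$-category of additive functors from $\V$ to connective $R$-modules. It is obtained from $\V^\op$ by freely adjoining sifted colimits and extending scalars to $R$. It carries the Day convolution product, whose commutative algebras are the additive lax symmetric monoidal functors \cite[Proposition 4.8.1.10 and Example 2.2.6.9]{HA}.

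By the universal property of $\mathscr Q$, the tensor functor $\omega'^\vee$ on $\V^\op$ extends to an $R$-linear, colimit-preserving, symmetric monoidal functor
\[
F\mapsto F\otimes^\LL_\V\omega'^\vee
\]
from $\mathscr Q$ to connective modules over $R\otimes_{\mathbb S}R'$. Its right adjoint is $N\mapsto N\otimes_{R'}\omega'(-)$. The adjunction passes to commutative algebras \cite[Remark 7.3.2.13]{HA}. Hence algebra maps from $\LL(\omega,\omega'):=\omega\otimes^\LL_\V\omega'^\vee$ to $S$ correspond to $R$-linear monoidal transformations $\omega\to\omega'_S$, that is, to morphisms $\omega_S\to\omega'_S$.

The derived coend commutes with colimits in each variable, and pairing with a representable functor is evaluation. So the formulas \eqref{eq:flat} also compute $\LL(\omega,\eta)$ and $\LL(\eta,\omega)$. These rings are thus discrete, and they have the same maps to discrete rings as $L(\omega,\eta)$ and $L(\eta,\omega)$.
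\end{proof}

\begin{construction}
Fix a ring $R$ and $\omega\in\F(R)$. For $m\geq0$, let $Z_m(S)$ be the space of maps $\sigma,\tau\colon R\to S$ and $x_0,\dots,x_m\colon A\to S$, together with a chain
\[
\sigma^*\omega\xrightarrow{f_0}\eta_{x_0}\xrightarrow{f_1}\cdots\xrightarrow{f_m}\eta_{x_m}\xrightarrow{f_{m+1}}\tau^*\omega
\]
in $\F(S)$. We regard $Z_m$ as lying over $\Spec R$ through $\sigma$. By Lemma~\ref{lem:derived} and Proposition~\ref{prop:L}, it is corepresented by
\begin{equation}\label{eq:Z}
\OO(Z_m)=L(\omega,\eta)\otimes_A^\LL H\otimes_A^\LL\cdots\otimes_A^\LL H\otimes_A^\LL L(\eta,\omega),
\end{equation}
with $m$ copies of $H$.

Let $Z_m^\times\subset Z_m$ be the subfunctor where the composite $g=f_{m+1}\cdots f_0$ is invertible. Invertibility is detected on $\pi_0$. So, as in Construction~\ref{cons:invert}, $Z_m^\times$ is corepresented by a filtered colimit of Zariski localizations of $\OO(Z_m)$, which is flat over $\OO(Z_m)$.

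Finally, let $Y_m$ be the pullback of the composition map $Z_m\to\Spec\LL(\omega,\omega)$ along the map from $\Spec R$ that classifies $\id_\omega$. Its points are chains with $\sigma=\tau$, together with a homotopy $h\colon g\simeq\id$. It is corepresented by a connective $R$-algebra $\OO(Y_m)$. Evaluating on discrete rings gives
\[
\pi_0\OO(Y_0)=\OO(\Ret(\omega)).
\]
\end{construction}

The next lemma is the main point of this section. It expresses the fact that several retractions onto $\omega$ can be strung together into one chain, from which each of them can be recovered.

\begin{lemma}\label{lem:retract}
The $(m+1)$-fold fibre power of $Y_0$ over $\Spec R$ is a retract of $Z_m^\times$ over $\Spec R$.
\end{lemma}

\begin{proof}
The maps below are built from composition in $\F(S)$ and from contractible choices, so they are natural in $S$. By the Yoneda lemma, the required homotopies can be checked on a universal point.

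We first show that $Y_m$ is a retract of $Z_m^\times$. Forgetting $h$ defines a map $Y_m\to Z_m^\times$. Conversely, take a point of $Z_m^\times$ with composite $g$. The space of pairs $(g',h')$ with $h'\colon g'g\simeq\id$ is contractible. Replacing $f_{m+1}$ by $g'f_{m+1}$ and using the homotopy $h'$ gives a point of $Y_m$. If the original point comes from $Y_m$, then $(\id,h)$ is such a pair, so we recover that point.

Next, we show that the fibre power of $Y_0$ is a retract of $Y_m$. For $0\leq i\leq m$, define $\alpha_i\colon Y_m\to Y_0$ by sending a chain to
\[
(x_i,\ f_i\cdots f_0,\ f_{m+1}\cdots f_{i+1},\ h).
\]
In the other direction, take points $(x_i,q_i,p_i,h_i)$ of $Y_0$ for $0\leq i\leq m$, all over the same point of $\Spec R$. Let $\beta$ send this tuple to the chain
\[
f_0=q_0,\qquad f_i=q_ip_{i-1}\quad(1\leq i\leq m),\qquad f_{m+1}=p_m.
\]
Its composite is $(p_mq_m)\cdots(p_0q_0)$, and we take $h$ to be the horizontal composite of the $h_i$. The two morphisms of the point produced by $\alpha_i\beta$ are
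\[
q_i(p_{i-1}q_{i-1})\cdots(p_0q_0)\qquad\text{and}\qquad(p_mq_m)\cdots(p_{i+1}q_{i+1})p_i.
\]
The homotopies $h_j$ with $j\neq i$ identify these with $q_i$ and $p_i$. By the interchange law, this identification carries $h$ to $h_i$. Thus $\alpha_i\beta$ is homotopic over $\Spec R$ to the $i$-th projection, and $(\alpha_0,\dots,\alpha_m)$ is a retraction of $\beta$.
\end{proof}

\subsection{Flatness}
For the rest of this section, $\M$ is of finite type.

\begin{proposition}\label{prop:tor}
Let $\omega\in\F(R)$, and let $\kappa$ be the residue field of a prime of $R$. Then
\[
\Tor_1^R\bigl(\kappa,\OO(\Ret(\omega))\bigr)=0.
\]
\end{proposition}

\begin{proof}
Choose a surjection $A'\to A$ from a polynomial ring over $k$ in finitely many variables. Let $n<\infty$ be the global dimension of $A'$. Put
\[
N=\kappa\otimes_RL(\omega,\eta)\otimes_AH\otimes_A\cdots\otimes_AH,\qquad N'=L(\eta,\omega),
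\]
with $n$ copies of $H$. Since $L(\omega,\eta)$ is flat over $R$ and $s$ is flat, the tensor products defining $N$ agree with the derived ones. By \eqref{eq:Z},
\[
\kappa\otimes_R^\LL\OO(Z_n)\simeq N\otimes_A^\LL N'.
\]

We claim that in the homotopy ring of this algebra, every product of $n+1$ classes of degree one vanishes. The map $A\otimes_{A'}^\LL N'\to N'$ is the truncation to $\pi_0$, so its fibre is $1$-connective. Tensoring with $N$ over $A$, we see that the ring map
\[
N\otimes_{A'}^\LL N'\to N\otimes_A^\LL N'
\]
is surjective on $\pi_1$. The claim follows because $\Tor_{n+1}^{A'}(N,N')=0$.

The claim remains true for $\kappa\otimes_R^\LL\OO(Z_n^\times)$. Indeed, by flatness its homotopy groups are obtained from the previous ones by extending scalars on $\pi_0$.

Now put $D=\kappa\otimes_R^\LL\OO(Y_0)$. By Lemma~\ref{lem:retract}, the $(n+1)$-fold tensor power of $D$ over $\kappa$ is a retract of the algebra $\kappa\otimes_R^\LL\OO(Z_n^\times)$. The claim therefore holds for this tensor power as well. If $u\in\pi_1D$ were non-zero, the K\"unneth formula over the field $\kappa$ would show that $u\otimes\cdots\otimes u$ is a non-zero product of $n+1$ classes of degree one. Hence $\pi_1D=0$.

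Finally, the fibre of $\OO(Y_0)\to\pi_0\OO(Y_0)$ is $1$-connective. So $\pi_1D$ surjects onto $\Tor_1^R(\kappa,\pi_0\OO(Y_0))$, which is the group in the statement.
\end{proof}

\begin{lemma}\label{lem:noetherian}
Let $R$ be noetherian and $\omega\in\F(R)$. Suppose that there are morphisms $\eta_x\to\omega\to\eta_y$, the first objectwise surjective and the second objectwise split injective. Then $\Ret(\omega)$ is flat and of finite type over $R$.
\end{lemma}

\begin{proof}
The two morphisms induce surjections
\[
R\otimes_{x,A,s}H=L(\eta_x,\eta)\to L(\omega,\eta),\qquad
H\otimes_{t,A,y}R=L(\eta,\eta_y)\to L(\eta,\omega).
\]
So $\Ret(\omega)$ is of finite type over $R$. A local homomorphism of noetherian local rings is flat if $\Tor_1$ of its target against the residue field of its source vanishes \cite[Tag 00MK]{Stacks}. Proposition~\ref{prop:tor} thus gives flatness.
\end{proof}

It remains to reduce to the situation of this lemma.

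\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Surjectivity is Theorem~\ref{thm:field}. To prove flatness, fix a prime $\mathfrak p$ of $R$ and choose a point of $\Ret(\omega)$ above it. Let $R'$ be the local ring of $L(\omega,\eta)\otimes_RL(\eta,\omega)$ at this point. By Proposition~\ref{prop:L}, the map $R_{\mathfrak p}\to R'$ is faithfully flat. It is therefore enough to prove that $\Ret(\omega_{R'})$ is flat over $R'$.

Over $R'$ we have universal morphisms
\[
\eta_x\xrightarrow{\ p\ }\omega_{R'}\xrightarrow{\ q\ }\eta_y,
\]
where $x$ and $y$ may differ. Modulo the maximal ideal, they form a retraction. Hence each $p_V$ is surjective and each $q_V$ is split injective. In particular, $\omega_{R'}$ is the image of $qp$.

By Proposition~\ref{prop:L}, $qp$ is an arrow of $\M(R')$, classified by a map $H\to R'$. Let $R_0\subset R'$ be the localization of the image of $H$ at the prime under the maximal ideal of $R'$. This is a noetherian local ring, the inclusion is local, and $qp$ comes from an arrow $g$ of $\M(R_0)$.

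Let $V\in\V$, and let $r$ be the rank of $\omega_{R'}(V)$. The minors of size $r+1$ of $g_V$ vanish and some minor of size $r$ is a unit, since this is true over $R'$. So the image of $g_V$ is a direct summand, and its formation commutes with base change and tensor products. These images define an object $\omega_0\in\F(R_0)$ whose base change to $R'$ is $\omega_{R'}$. Lemma~\ref{lem:noetherian} applies to $\omega_0$, and flatness follows by base change.

Finite presentation can be checked after the faithfully flat base change to $\Ret(\omega)$ itself. We may thus assume that $\omega$ is the image of an idempotent arrow. It is then pulled back from the image of the universal idempotent, which is defined over a closed subscheme of $X_1$. Another application of Lemma~\ref{lem:noetherian} finishes the proof.
\end{proof}

\section{Tannaka duality}\label{sec:duality}

We can now deduce the theorems of the introduction.

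\subsection{The idempotent completion}

\begin{definition}
Let $\M^\natural(R)$ be the idempotent completion of $\M(R)$. Its objects are the pairs $(x,e)$ with $e$ an idempotent endomorphism of $x$. Its morphisms $(x,e)\to(y,f)$ are the arrows $g\colon x\to y$ with $g=fge$. We write $[\M]$ and $[\M]^\natural$ for the fpqc stackifications of $\M$ and $\M^\natural$, and $\Idem(\M)\subset X_1$ for the closed subscheme of idempotents.
\end{definition}

\begin{theorem}\label{thm:duality}
Let $\M$ be Adams. Suppose that $\M$ is of finite type or that $A$ is a field. Then sending $(x,e)$ to the image of $e$ on $\eta_x$ induces an equivalence
\[
[\M]^\natural\simeq\Fib(\M).
\]
\end{theorem}

\begin{proof}
The functors $\M^\natural(R)\to\Fib(\M)(R)$ are fully faithful by Proposition~\ref{prop:L}. Their essential images consist of the retracts of the functors $\eta_x$. By Theorem~\ref{thm:flat} or Lemma~\ref{lem:easy}, every fibre functor is such a retract after a faithfully flat base change. Since $\Fib(\M)$ is a c-stack, it is the stackification of $\M^\natural$.
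\end{proof}

For a c-stack $\Y$, let $\Vect(\Y)$ be the category of morphisms from $\Y$ to the c-stack $R\mapsto\Proj(R)$. Tensor products and exact sequences in it are defined pointwise. As $\Proj$ is an idempotent complete c-stack, restriction identifies both $\Vect([\M]^\natural)$ and $\Vect([\M])$ with $\Vect(\M)$.

\begin{corollary}
Let $\M$ be as in Theorem~\ref{thm:duality}. For every c-stack $\Y$, pullback is an equivalence
\[
\Hom(\Y,[\M]^\natural)\simeq\Fun^{\otimes}_{\mathrm{ex}}(\Vect(\M),\Vect(\Y))
\]
onto the category of exact tensor functors. In particular, two such category schemes have equivalent exact tensor categories of vector bundles if and only if their c-stacks have equivalent idempotent completions.
\end{corollary}

\begin{proof}
Interchanging the two variables identifies the right-hand side with $\Hom(\Y,\Fib(\M))$.
\end{proof}

This completes the proof of Theorem~\ref{intro:duality}.

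\begin{proof}[Proof of Theorem~\ref{intro:algebraic}]
Consider the map $\Idem(\M)\to\Fib(\M)^\simeq$. Its base change along a fibre functor $\omega$ over $R$ parametrizes idempotents together with an isomorphism between their image and $\omega$. This is the scheme $\Ret(\omega)$. By Theorem~\ref{thm:flat}, the map is thus affine, faithfully flat and finitely presented.

By Artin's theorem, a stack that has a representable, faithfully flat and finitely presented cover by a scheme is algebraic \cite[Tag 06DC]{Stacks}. Our stack is of finite type because $\Idem(\M)$ is. Its diagonal is affine by Constructions~\ref{cons:L} and~\ref{cons:invert}.
\end{proof}

\begin{example}
Let $M$ be the monoid scheme of $n\times n$ matrices over $\mathbb Z$. It is Adams by Proposition~\ref{prop:resolution}. Its fibre functors over any ring $R$ form the category of projective $R$-modules of rank at most $n$, with all linear maps between them. In characteristic zero, this also follows from \cite{BT}.
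\end{example}

\begin{example}\label{ex:drinfeld}
Let $k$ be a field, $A=k[x]$ and $H=k[x,a]$, where $(x,a)$ is an arrow from $ax$ to $x$ and composition multiplies the coordinates $a$. This category scheme is flat, hence Adams by Proposition~\ref{prop:resolution}. It presents the c-stack of line bundles with a map to $\OO$, which is one of the two c-stack structures on $\mathbb A^1/\mathbb G_m$ used in \cite{Dri}. Its fibre functors are the vector bundles of rank at most one with a map to $\OO$.

If $\omega$ is the zero bundle over $k$, then $\Spec L(\eta,\omega)$ is the origin of $X_0$. So $L(\eta,\omega)$ is not flat over $A$. For the product of this category scheme with its opposite, there is similarly a fibre functor for which neither $L(\eta,\omega)$ nor $L(\omega,\eta)$ is flat over the ring of objects.
\end{example}

\subsection{Monoids}
We regard an affine monoid scheme $M$ over a field $k$ as a category scheme with $A=k$. Its vector bundles form the abelian category $\Rep(M)$ of finite-dimensional representations. Theorem~\ref{thm:duality} classifies its fibre functors whether or not $M$ is of finite type.

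We will use classical reconstruction in the following form \cite{Saa}, \cite[Theorem 5.4.1]{EGNO}. Let $\mathscr C$ be an essentially small $k$-linear abelian symmetric monoidal category with biexact tensor product. Let $\omega$ be an exact and faithful $k$-linear tensor functor from $\mathscr C$ to finite-dimensional vector spaces. Then $\omega$ identifies $\mathscr C$ with the representations of the affine monoid scheme of endomorphisms of $\omega$.

\begin{proof}[Proof of Theorem~\ref{intro:monoid}]
For a $k$-linear fibre functor $\omega$ over $k$, the scheme $\Ret(\omega)$ is non-empty and of finite type by Theorem~\ref{thm:flat}. So it has a $k$-point, and $\omega\cong\omega_e$ for some $e$. Proposition~\ref{prop:L} describes the morphisms, and shows that the monoid scheme of endomorphisms of $\omega_e$ is $eMe$. This proves (1).

For (3), compose the given functor with the forgetful functor of $M'$. By (1), the composite is isomorphic to some $\omega_e$. The action of $M'$ on it is a homomorphism of monoid schemes $M'\to eMe$, which is the required $\varphi$.

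We turn to (2). The scheme $\Idem(M)$ has finitely many connected components, each of which has a $k$-point. On each component, the rank of the universal idempotent on any given representation is constant. By Theorem~\ref{thm:duality}, the rank function of a fibre functor at a point is therefore one of finitely many functions $r_e\colon V\mapsto\dim eV$ with $e\in M(k)$. Finitely many representations suffice to tell these functions apart. So they decompose the stack of fibre functors and isomorphisms into open and closed substacks.

Let $\omega$ be a fibre functor over $R$ with rank function $r_e$. Both $\omega$ and $\omega_e$ factor through the quotient $\mathscr C$ of $\Rep(M)$ by the Serre tensor ideal $\{V\mid eV=0\}$, and $\omega_e$ is faithful on $\mathscr C$. Classical reconstruction gives $\mathscr C\simeq\Rep(eMe)$. By Theorem~\ref{thm:duality} for $eMe$, the functor $\omega$ is locally a retract of $\omega_e$. Since the ranks agree, it is locally isomorphic to $\omega_e$. The substack belonging to $r_e$ is thus $BG_e$.

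Finally, suppose that $r_e=r_f$ for idempotents $e,f\in M(k)$. The scheme of isomorphisms from $\omega_e$ to $\omega_f$ is then non-empty and of finite type, so it has a $k$-point. Hence these substacks correspond bijectively to the isomorphism classes of the functors $\omega_e$.
\end{proof}

\begin{thebibliography}{EGNO}

\bibitem[BT]{BT} J.~C. Baez and T.~Trimble, \emph{Tannaka reconstruction and the monoid of matrices}, preprint, 2025.

\bibitem[Bri]{Bri} M.~Brion, \emph{On algebraic semigroups and monoids, II}, Semigroup Forum \textbf{88} (2014).

\bibitem[Del]{Del} P.~Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift, Vol.~II, Progr. Math. 87, Birkh\"auser, 1990.

\bibitem[DM]{DM} P.~Deligne and J.~S. Milne, \emph{Tannakian categories}, Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. 900, Springer, 1982.

\bibitem[Dri]{Dri} V.~Drinfeld, \emph{Prismatization}, Selecta Math. (N.S.) \textbf{30} (2024).

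\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[Hai]{Hai} Ph\`ung H\^o Hai, \emph{Tannaka--Krein duality for Hopf algebroids}, Israel J. Math. \textbf{167} (2008).

\bibitem[HR]{HR} J.~Hall and D.~Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory \textbf{13} (2019).

\bibitem[Hov]{Hov} M.~Hovey, \emph{Homotopy theory of comodules over a Hopf algebroid}, Contemp. Math. 346, Amer. Math. Soc., 2004.

\bibitem[Lou]{Lou} F.~Loubaton, \emph{Effectivity of generalized double $\infty$-categories}, arXiv:2503.19242.

\bibitem[Lur]{Lur} J.~Lurie, \emph{Tannaka duality for geometric stacks}, arXiv:math/0412266.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, version of September 2017.

\bibitem[Mat]{Mat} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. \textbf{291} (2016).

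\bibitem[Put]{Put} M.~S. Putcha, \emph{Linear algebraic monoids}, London Math. Soc. Lecture Note Ser. 133, Cambridge University Press, 1988.

\bibitem[Saa]{Saa} N.~Saavedra Rivano, \emph{Cat\'egories tannakiennes}, Lecture Notes in Math. 265, Springer, 1972.

\bibitem[Sav]{Sav} V.~Savin, \emph{Tannaka duality on quotient stacks}, Manuscripta Math. \textbf{119} (2006).

\bibitem[Sch]{Sch} D.~Sch\"appi, \emph{A characterization of categories of coherent sheaves of certain algebraic stacks}, arXiv:1206.2764.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Groupes de Grothendieck des sch\'emas en groupes r\'eductifs d\'eploy\'es}, Publ. Math. IH\'ES \textbf{34} (1968).

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
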